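# Orientations for $G_2$-instanton moduli spaces: all compact connected gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the compact connected Lie groups $G$ for which every moduli space of $G$-connections on a closed spin 7-manifold is orientable, and we construct canonical orientations for all such groups. The answer depends on a bilinear form and a family of trilinear forms on $\pi_1(G)$. For example, $SO(2l)$ and $\mathrm{Spin}(32)/\mathbb Z_2$ always give orientable moduli spaces, while $SO(3)$, $PU(2m)$ and $E_7/\mathbb Z_2$ do not.

## 1. Introduction

Let $X$ be a closed spin 7-manifold with Dirac operator $D$, let $G$ be a compact connected Lie group, and let $P\to X$ be a principal $G$-bundle. Following [JU1], let $\mathrm{Or}_P$ be the $\mathbb Z_2$-torsor of orientations of $\det D_{\mathrm{Ad}\,A}$ over the space of connections $A$, divided by the same torsor for the trivial bundle.

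The moduli space $\mathcal B_P$ of connections is *orientable* if the gauge group acts trivially on $\mathrm{Or}_P$. In that case, for any coclosed $G_2$-structure on $X$, an element of $\mathrm{Or}_P$ and an orientation of $\det D$ orient the moduli space of $G_2$-instantons on $P$.

### Previous results

Walpuski [Wa] proved orientability for $SU(m)$. Joyce and Upmeier [JU1] constructed canonical orientations for $SU(m)$ and $U(m)$ from a flag structure on $X$. The best results I know are in their monograph [JU3, Theorem 1.3 and Remark 1.4(iv)]:

* Orientability holds, and a flag structure determines orientations, for $E_8$, $E_7$, $E_6$, $G_2$, $SU(m)$, $U(m)$ and $\mathrm{Spin}(2m)$.
* Orientability can fail for $F_4$, $Sp(m+1)$, $\mathrm{Spin}(2m+3)$ and $SO(2m+3)$, where $m\ge1$.

These lists settle the simply connected simple groups. They omit $SO(3)$, $SO(2m)$, $PU(m)$ and most other groups. One cannot simply pass to a finite cover of $G$, because gauge transformations need not lift.

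The abstract of the earlier preprint [JU2], whose text I could not consult, announces a complete list of groups. It also announces mod 8 gradings for $SU(2)$, which [JU3, Remark 1.7] rules out. I therefore take [JU3] as the current record.

### New results

Let $\widetilde G=\prod_i\widetilde G_i$ be the universal cover of $[G,G]$, with simple factors $\widetilde G_i$. The centre $Z_i$ of $\widetilde G_i$ is the coweight lattice $\Lambda_i$ modulo the coroot lattice. Put $\pi=\pi_1(G)$. Write $\mu\mapsto\mu^i$ for the natural map $\pi\to Z_i$, and $\pi[n]$ for the $n$-torsion subgroup. Our first condition is:

**(C1)** No $\widetilde G_i$ has type $B_l$ or $C_l$ with $l\ge2$, or type $F_4$.

Assume (C1). Normalize the inner product on $\Lambda_i$ so that coroots of long roots have square 2. It induces a form $b^i:Z_i\times Z_i\to\mathbb Q/\mathbb Z$.

For $n=2,4,8,\dots$ the group $Z_i[n]$ has at most two generators. So there is a unique symmetric trilinear form $t^i_n:Z_i[n]^3\to\mathbb Z_2$ with
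$$t_n^i(\mu,\mu,\nu)=n\,b^i(\mu,\nu)\bmod 2,$$
where $b^i(\mu,\nu)$ is represented by any rational number. Pull these forms back to $\pi$, and put $b=\sum_i b^i$ and $t_n=\sum_i t^i_n$. Call $G$ **admissible** if it satisfies (C1) and:

**(C2)** $b(\mu,\nu)=0$ for all $\mu\in\pi[2]$ and $\nu\in\pi$.

**(C3)** $t_n=0$ on $\pi[n]$ for all $n=2,4,8,\dots$.

For a $G$-bundle $Q$ on a closed spin 8-manifold $W$, put
$$I_G(W,Q)=\operatorname{ind}D^+_{\mathrm{Ad}\,Q}-\dim G\cdot\operatorname{ind}D^+ .$$

**Theorem A.** *For a compact connected Lie group $G$, the following are equivalent.*

1. *$\mathcal B_P$ is orientable for every $G$-bundle $P$ on every closed spin 7-manifold.*
2. *$G$ is admissible.*
3. *There are $c\in H^4(BG;\mathbb Z_2)$ and finitely many $\alpha_j,\alpha'_j\in H^3(BG;\mathbb Z)$ such that, for all $(W,Q)$,*
$$I_G(W,Q)\equiv\int_W\Big(c^2+\sum_j\alpha_j\,Sq^2\alpha'_j\Big)\pmod 2.\tag{1}$$

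*If $G$ is admissible, and either $G$ is simple or $\pi$ has no element of order 4, then (1) holds without the $\alpha$-terms.*

**Corollary.** *The compact connected simple groups with these properties are exactly:*

* *$SU(m)/\mathbb Z_k$ with $k$ odd or $m/k$ even;*
* *$\mathrm{Spin}(2l)$ and $SO(2l)$ for $l\geq4$, and the half-spin groups $\mathrm{Spin}(8j)/\mathbb Z_2$;*
* *$G_2$, $E_6$, $E_6/\mathbb Z_3$, $E_7$ and $E_8$.*

*Proof.* Condition (C2) gives $t_n(\mu,\mu,\nu)=2b(\frac n2\mu,\nu)=0$. So (C2) implies (C3) whenever $\pi[2]$ has rank at most 2. It remains to evaluate (C2).

For $SU(m)$ we have $b(x,y)=-xy/m$. For $D_l$, with vector class $v$ and half-spin class $s$, we have $b(v,v)=0$, $b(v,s)=\frac12$ and $b(s,s)=\frac l4$. For $E_7$ the generator has square $\frac12$. ∎

Condition (C3) is not redundant in general. For a binary code $\mathcal C\subset\mathbb Z_2^N$, the group $SU(2)^N/\mathcal C$ is admissible exactly when any three codewords, not necessarily distinct, have an even number of common 1's. The $[7,3]$ simplex code satisfies (C2) but fails (C3).

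To fix orientations we use two structures on $X$, defined in §8. Both always exist, both are finite choices, and neither depends on $G$ or $P$.

* A *Wu structure* $s$ is a trivialization of $w_4(X)$. These form a torsor over $H^3(X;\mathbb Z_2)$.
* A *torsion framing* $\phi$ is needed only for the $\alpha$-terms in (1). It is unique if $H^3(X;\mathbb Z)$ is torsion-free.

**Theorem B.** *Let $G$ be admissible, and fix classes as in (1). There is a rule $o(X,P,s,\phi)\in\mathrm{Or}_P$, natural under isomorphisms and continuous in families, with the following properties.*

(a) *Trivial bundles receive the standard orientation.*

(b) *A spin bordism of $G$-bundles carries $o$ to $(-1)^\kappa o$, where $\kappa$ is the relative characteristic number (8).*

(c) *Changing $s$ by $x\in H^3(X;\mathbb Z_2)$ multiplies $o$ by $(-1)^{\int_Xx\cup c(P)}$.*

*The rule is unique up to one universal sign for each nonzero element of the finite group $\Omega_7^{\rm Spin}(BG)$. If $G$ is simple, then $\phi$ is not needed, and exactly one such rule is multiplicative under disjoint unions.*

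By Theorem A, no other compact connected group admits such a rule.

When $c(P)$ has an integral lift, (c) shows that $o$ depends on $s$ only through a torsor over $\mathrm{Hom}(H_3(X;\mathbb Z),\mathbb Z_2)$. This is the same amount of choice as a flag structure. I do not compare the resulting signs with those of [JU1].

Finally, the new obstructions (C2) and (C3) disappear on simply connected manifolds.

**Theorem C.** *If $G$ satisfies (C1) and $H^1(X;\mathbb Z_2)=0$, then $\mathcal B_P$ is orientable for every $G$-bundle $P\to X$. This includes all $SO(3)$- and $PU(m)$-bundles.*

The bordism approach to orientations is due to Joyce and Upmeier [U, JU3]. The new ingredients are the test manifolds of §§4–5 and the generation argument of §6.

## 2. Preliminaries

Write $\Omega_*$ for spin bordism and $\eta$ for the generator of $H^1(S^1)$. The circle has its bounding spin structure. We suppress reductions mod 2 from the notation.

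### The index

On a closed spin 8-manifold $W$ put $\lambda=p_1(W)/2$. The Wu formulas say that $Sq^1$ and $Sq^2$ into the top degree vanish, and that $\int x^2\equiv\int w_4x\equiv\int\lambda x$ for $x$ of degree 4. The index theorem gives
$$I_G(W,Q)=\frac1{12}\int_W\sum_{\gamma>0}(\gamma^4-\lambda\gamma^2),\tag{2}$$
where $\gamma$ runs over the positive roots. Thus $I_G=\sum_i I_i$ is a sum over the simple factors, and it is a homomorphism on $\Omega_8(BG)$.

Conjugate bundles have equal index in dimension 8. So a summand of $\mathrm{Ad}\,Q$ with a complex structure contributes an even number to $I_G$.

A gauge transformation $g$ of $P$ acts on $\mathrm{Or}_P$ by $(-1)^{I_G(X\times S^1,P_g)}$, where $P_g$ is its mapping torus; see [JU1, §§2.3–2.4] and [JU3, Theorem 1.2]. So statement 1 of Theorem A says that **$I_G$ is even for every $G$-bundle on every $X\times S^1$**.

**Lemma 2.1.** *On $X\times S^1$ we have $\int c^2=0$ for all $c\in H^4(-;\mathbb Z_2)$. Also $\int\alpha\,Sq^2\alpha'=0$ for integral classes $\alpha,\alpha'$ of degree 3 whose restrictions to $X$ are torsion.*

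*Proof.* The first claim follows from $\eta^2=0$ and $H^8(X)=0$. For the second, write $\alpha=\alpha_0+\eta y$ and $\alpha'=\alpha_0'+\eta y'$. By the Wu formula on $X$, the integral equals $\int_X(y^2\alpha'_0+y'^2\alpha_0)$. The integrand is an integral torsion class of top degree, so it vanishes. ∎

Since $H^3(BG;\mathbb Z)$ is finite, this proves $3\Rightarrow1$ in Theorem A.

### Classifying spaces

Let $T\subset G$ be a maximal torus and $\Lambda=\pi_1(T)$. The canonical class $w\in H^2(BG;\pi)$ gives a fibration $B\widetilde G\to BG\to K(\pi,2)$. It is pulled back from the corresponding fibration for the adjoint group.

Hence we can construct a $G$-bundle with a given class $w$ by constructing, for each $i$, a $\widetilde G_i/Z_i$-bundle with class $w^i$.

Let $a_i\in H^4(BG;\mathbb Q)$ correspond to the quadratic form $\frac12(x,x)$ on $\Lambda_i$. It restricts to a generator of $H^4(B\widetilde G_i;\mathbb Z)$.

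**Lemma 2.2.** *The map $H_4(BT)\to H_4(BG)$ is onto.*

*Proof.* The sequence $H_4(B\widetilde G)\to H_4(BG)\to H_4(K(\pi,2))$ is exact. We have $H_4(K(\pi,2))=\Gamma(\pi)$, where $\Gamma$ is Whitehead's quadratic functor, and $H_4(BT)=\Gamma(\Lambda)$ maps onto this group. Finally, $H_4(B\widetilde G)$ is generated by the maps from $\mathbb{CP}^2$ defined by coroots of long roots. ∎

### Standard facts

**(F1)** For a torus $T$ we have $\widetilde\Omega_q(BT)=0$ for $q=3,5,7$. Also $\widetilde\Omega_4(\mathbb{CP}^\infty)=\mathbb Z$ and $\widetilde\Omega_5(BU(2))=\widetilde\Omega_7(BSU(m))=0$. These follow from the Atiyah–Hirzebruch spectral sequence, in which $d^2$ is dual to $Sq^2$, using $Sq^2c_2=c_1c_2+c_3$.

**(F2)** Under (C1), $\pi_4(\widetilde G_i)=0$ unless $\widetilde G_i=SU(2)$. For types $D_l$ with $l\ge4$, $E_l$ and $G_2$, the groups $\pi_5$ and $\pi_6$ also vanish, except that $\pi_6(G_2)=\mathbb Z_3$. Since $B\widetilde G$ is 3-connected, $\widetilde\Omega_5(B\widetilde G)=\pi_4(\widetilde G)$.

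**(F3)** For $q=3,\dots,8$ we have $\widetilde\Omega_q(K(\mathbb Z,3))=\mathbb Z,0,0,0,\mathbb Z,\mathbb Z_2$. The last group is detected by $\int\iota\,Sq^2\iota$; see [JU3, §3] and [JWZ, §3.2]. Also $\widetilde\Omega_7(K(\mathbb Z,4))=0$ [St].

**Lemma 2.3.** *The numbers $\int\iota_jSq^2\iota_k\in\mathbb Z_2$ detect all elements of $\widetilde\Omega_8(K(\mathbb Z,3)^r)$.*

*Proof.* Split the product stably into smash products. Single factors are covered by (F3). Smash products of three or more factors are 8-connected.

For two factors, the Atiyah–Hirzebruch terms of total degree 8 are $H_8(-;\mathbb Z)=\mathbb Z_2^2$ and $H_6(-;\mathbb Z_2)=\mathbb Z_2$. The first is detected by $\iota_1Sq^2\iota_2$ and $\iota_2Sq^2\iota_1$. The second is killed by $d^2$, because $Sq^2(\iota_1\iota_2)\ne0$. ∎

## 3. Groups with torsion-free fundamental group

The next formula is known for $SU(m)$ [JU1, Proposition 2.19], and for $E_8$ it goes back to Witten [Wi].

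**Proposition 3.1.** *Suppose $G$ satisfies (C1) and $\pi$ is torsion-free. If $c\in H^4(BG;\mathbb Z_2)$ restricts to $\sum_i a_i$ on $B\widetilde G$, then $I_G\equiv\int c^2\pmod2$.*

*Proof.* A splitting of $\Lambda\to\pi$ gives $G=\widetilde G\rtimes T'$ with $T'\subset T$. For a $G$-bundle $Q$, let $Q'$ be the bundle induced by $G\to T'\to G$. It reduces to a torus, so each $I_i(Q')$ is even.

The split fibration $BG\to BT'$ gives
$$H^4(BG;\mathbb Z)=H^4(BT';\mathbb Z)\oplus\bigoplus_i\mathbb Zd_i,\qquad d_i(Q)=a_i(Q)-a_i(Q')\ \text{ rationally}.$$
So $c$ is $\sum_i d_i$ plus a sum of products $xy$ of integral classes of degree 2. These products do not affect $\int c^2$, because $x^2y^2=Sq^2(x^2y)$. It therefore suffices to prove
$$I_i(Q)-I_i(Q')\equiv\int d_i^2\pmod 2.$$

Fix $i$ and write $d=d_i$. For an irreducible representation $V$ of $\widetilde G_i$, let $\operatorname{ch}V(Q)$ be the rational class defined by its weights. If $\omega$ is a weight of $V$, then $V$ extends to $G$: an element of $T'$ acts by $\omega(\tilde t)^{-1}V(\tilde t)$, where $\tilde t\in\widetilde G_i$ lifts its image in $\widetilde G_i/Z_i$. The associated complex vector bundle has Chern character
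$$\operatorname{ch}V(Q)\,e^{-\omega(Q')}.\tag{3}$$

*Type A.* Let $E,E'$ be the bundles (3) for the standard representation and for $Q,Q'$. The virtual bundle $\Delta=E-E'$ has Chern character $d$ plus higher terms, and
$$E\bar E-E'\bar E'=\Delta\bar E'+\bar\Delta E'+\Delta\bar\Delta .$$
The first two terms on the right have equal index. The last has index $\int d^2$.

*Type D.* Let $V$ be the vector representation, and let $\pm x_j$ be its weights evaluated on $Q'$. The classes $2x_j$ are integral. Write
$$\Delta=\operatorname{ch}V(Q)-\operatorname{ch}V(Q')=2d+\delta,$$
with $\delta$ of degree 8. By (3), the numbers
$$m_j=\int\hat A\,\Delta\, e^{\pm x_j}=\int\big(\delta-\tfrac16\lambda d+dx_j^2\big)$$
are integers. The adjoint representation is $\frac12(V^2-\psi^2V)$, and $\psi^2\Delta=8d+16\delta$. Hence
$$\begin{aligned}I_i(Q)-I_i(Q')&=2\sum_j m_j+\int\big(2d^2-8\delta+\tfrac13\lambda d\big)\\&=2\sum_j m_j-8m_1+\int\big(2d^2+2d(2x_1)^2-\lambda d\big)\equiv\int d^2 .\end{aligned}$$

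*Exceptional types.* Write $a=a_i$. The only Weyl-invariant quartic is $a^2$, up to scale. Let $h$ be the dual Coxeter number. On the coroot of the highest root, one positive root takes the value 2, exactly $2h-4$ take the value 1, and the rest vanish. So (2) becomes $I_i=\frac16\int((h+6)a^2-h\lambda a)$. For $G_2,E_6,E_7,E_8$ the integrands are
$$\tfrac13(5a^2-2\lambda a),\qquad3a^2-2\lambda a,\qquad4a^2-3\lambda a,\qquad6a^2-5\lambda a .$$
Put $a'=a(Q')$. In the four cases, $a'$, $3a'$, $4a'$ and $a'$ respectively are integral, because the corresponding quadratic forms are integral on $\Lambda_i$. Substituting $a(Q)=a'+d$ gives the congruence in each case. ∎

## 4. Necessity of (C1) and (C2)

Suppose a factor $\widetilde G_i$ violates (C1). By [JU3, Remark 1.4(iv)], some $\widetilde G_i$-bundle on some $X\times S^1$ has odd index. Extending its structure group to $G$ does not change (2). So (C1) is necessary.

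**Assume (C1) from now on.**

### An example for $SO(3)$

Let $X_1=S^7\times_{SU(2)}SO(3)$, where $SU(2)$ acts on $SO(3)$ by conjugation. This is an $\mathbb{RP}^3$-bundle over $S^4$. Its double cover $S^7\times_{SU(2)}SU(2)$ is the manifold of [JU1, Example 2.24]. Let $u\in H^1(X_1;\mathbb Z_2)$ classify this cover.

Let $V\to X_1$ be the pullback of the adjoint bundle of $S^7\to S^4$. Then $p=p_1(V)$ is $\pm4$ times the generator of $H^4(S^4)$. Left translation identifies $V$ with the vertical tangent bundle. So $X_1$ is spin, and $\lambda=p/2$ rationally.

The bundle $V$ has a tautological automorphism. Its mapping torus $V_0\to X_1\times S^1$ has $w_2(V_0)=u\eta$ and $p_1(V_0)=p+\eta z$ for some $z\in H^3(X_1;\mathbb Z)$. The integral of $z$ over a fibre is $\pm2$, since its integral over the double cover $SU(2)$ is $\pm4$. By (2),
$$I_{SO(3)}(V_0)=\frac1{12}\int\Big(2p-\frac p2\Big)\eta z=\pm1 .$$
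Thus $\mathcal B_V$ is not orientable.

We also need the flat bundle $V_1\to X_1\times S^1$ which is the sum of the real line bundles with classes $u$, $\eta$ and $u+\eta$. It has
$$w_2(V_1)=u\eta+u^2,\qquad I_{SO(3)}(V_1)=0.$$

**Proposition 4.1.** *If (C2) fails, then some $G$-bundle on $X_1\times S^1$ has odd index.*

*Proof.* Choose $\mu\in\pi[2]$ and $\nu\in\pi$ with $b(\mu,\nu)=\frac12$. Since $\mu$ is torsion, it has a lift $\tilde\mu\in\Lambda$ in the span of the coroots which is minuscule or zero in each factor. Moreover
$$\tilde\mu=\tfrac12(\gamma_1^\vee+\dots+\gamma_r^\vee)$$
for mutually orthogonal roots $\gamma_k$. In standard coordinates, the roots for each factor are:

* $e_j-e_{j+m/2}$ for $1\le j\le m/2$, in $A_{m-1}$;
* $e_1\pm e_2$, for the vector class of $D_l$;
* $e_1+e_2,\ e_3+e_4,\dots,e_{l-1}+e_l$ for a half-spin class of $D_l$ with $l$ even, changing the sign of $e_l$ for the other one;
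* $e_6\pm e_5$ and $e_8-e_7$, in $E_7$.

No root other than the $\pm\gamma_k$ lies in their span. Indeed, such a root would be half of a signed sum of four of the $\gamma_k$. Reflecting to make all four signs positive would give a root with value 2 on $\tilde\mu$, which is impossible for a minuscule coweight.

Hence the connected subgroup $H\supset T$ with roots $\pm\gamma_k$ is the centralizer of a torus. So $\mathfrak g/\mathfrak h$ has an $H$-invariant complex structure, and $I_G\equiv I_H$ on $H$-bundles.

The adjoint group of $H$ is $SO(3)^r$, and the maps $\pi_1(H)\to\mathbb Z_2$ are the $\gamma_k$ mod 2. The class of $\tilde\mu$ has order 2 in $\pi_1(H)$. Let $y$ be the integral Bockstein of $u$, so $y\equiv u^2$. For $x\in\Lambda$ consider
$$w=u\eta\cdot\tilde\mu+y\cdot x\in H^2(X_1\times S^1;\pi_1H).$$
Its $k$-th image is $u\eta+\gamma_k(x)u^2$. So there is an $H$-bundle whose $k$-th factor is $V_0$ when $\gamma_k(x)$ is even and $V_1$ when $\gamma_k(x)$ is odd. Its index is congruent to
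$$r+\sum_k\gamma_k(x)=r+2(\tilde\mu,x).$$
Taking $x=0$, and then $x$ a lift of $\nu$, gives both parities. ∎

## 5. The trilinear forms as indices

Fix $n=2^e\ge2$, and let $\beta:H^2(-;\mathbb Z_n)\to H^3(-;\mathbb Z)$ be the Bockstein.

**Proposition 5.1.** *Let $\mu_1,\mu_2,\mu_3\in\pi[n]$. There are a closed spin 7-manifold $X$, classes $z_1,z_2,z_3\in H^2(W;\mathbb Z_n)$ on $W=X\times S^1$, and $G$-bundles $Q_J\to W$ for $J\subset\{1,2,3\}$, such that:*

(a) *$w(Q_J)=\sum_{j\in J}z_j\mu_j$, and $\int_Wz_1\,\beta z_2\,\beta z_3$ is odd;*

(b) *the class $\xi=\sum_J(-1)^{3-|J|}[W,Q_J]\in\Omega_8(BG)$ satisfies $I_G(\xi)\equiv t_n(\mu_1,\mu_2,\mu_3)\pmod 2$.*

If (C3) fails, some $Q_J$ therefore has odd index. Together with §4, this proves $1\Rightarrow2$ in Theorem A. We will also use the classes $\xi$ to prove $2\Rightarrow3$.

*Proof.* **Step 1: a module.** Let $C=\langle\sigma\rangle$ be cyclic of order $n$, and put $\tau=\sigma^{n/2}$. Define $R$ by
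$$0\to\mathbb Z\xrightarrow{\,1+\sigma+\dots+\sigma^{n-1}\,}\mathbb Z[C]\to R\to0,\tag{4}$$
and let $\varepsilon:R\to\mathbb Z_n$ be the augmentation. The connecting maps of (4) give isomorphisms in Tate cohomology:
$$H_2(C;R^{\otimes3})=\hat H^{-3}(C;R^{\otimes3})\cong\hat H^{-1}(C;R)\cong\hat H^0(C;\mathbb Z)=\mathbb Z_n.\tag{5}$$
Here $\hat H^{-1}(C;R)=R/(\sigma-1)R$, and the last isomorphism is $\varepsilon$. These maps commute with restriction to $\langle\tau\rangle$. So the transfer
$$H_2(C;R^{\otimes3})\to H_2(\langle\tau\rangle;R^{\otimes3})=\mathbb Z_2$$
is onto.

Put $\rho=1+\sigma+\dots+\sigma^{n/2-1}$. It belongs to a $\mathbb Z[\langle\tau\rangle]$-basis of $\mathbb Z[C]$, and the norm element in (4) is $(1+\tau)\rho$. Therefore, as a $\langle\tau\rangle$-module,
$$R=\mathbb Z\rho\oplus(\text{free}),\qquad\tau\rho=-\rho.\tag{6}$$

**Step 2: the manifold.** Let $S=S^1\cup_ne^2$, so that $\pi_1S=C$. Let $\Theta$ be the graph with two vertices joined by $n$ edges, which $C$ permutes cyclically. Then $H_1(\Theta)$ is the augmentation ideal, which is isomorphic to $R$.

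Let $B$ be the classifying space of the torus $R\otimes\mathbb R/R$, so that $H_2(B)=R$. Both $\Theta$ and $B$ have $C$-fixed base points. Form the associated bundle $Y\to S$ with fibre $\Theta\times B\times B$. It carries tautological classes with local coefficients,
$$f\in H^1(Y;R),\qquad e_2,e_3\in H^2(Y;R).$$

Consider the Serre spectral sequence for $\Omega_*(Y)$. Collapsing the factors of the fibre to their base points gives three commuting idempotents. They split off the summand
$$H_p\big(S;\widetilde\Omega_q(\Theta\wedge B\wedge B)\big).$$
Its coefficients are $R^{\otimes3}$ for $q=5$, and zero for $q=6$ by (F1). Since $\dim S=2$, all of $H_2(S;R^{\otimes3})$ survives. On this group, cap product with $fe_2e_3$ followed by projection to $S$ is the identity up to sign.

The map $H_2(S;R^{\otimes3})\to H_2(C;R^{\otimes3})$ is onto. Hence there is a closed spin 7-manifold $X\to Y$ such that $(fe_2e_3)\cap[X]$ maps to a generator $\zeta$ of (5).

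On $W=X\times S^1$ put $e_1=f\eta$ and $z_j=\varepsilon(e_j)$. The augmentation maps (4) to $0\to\mathbb Z\to\mathbb Z\to\mathbb Z_n\to0$, and it is the identity on the first term. So $\beta z_j$ is the image of $e_j$ under the connecting map of (4). It follows that $\int z_1\,\beta z_2\,\beta z_3$ is, up to sign, the image of $\zeta$ under (5). This is odd.

**Step 3: the bundles.** We work one simple factor at a time. Let $k$ be the exponent of $Z_i[n]$. We choose a Weyl element $\sigma$ of order $k$, and lifts to $\Lambda_i$ of a basis of $Z_i[n]$ that are killed by $1+\sigma+\dots+\sigma^{k-1}$. If $k=1$, take $\sigma=1$. The other cases are as follows.

| Type | $\sigma$ | Lifts |
|---|---|---|
| $A_{m-1}$ | product of $m/k$ disjoint $k$-cycles | the vector in $\mathbb Z^m/\mathbb Z(1,\dots,1)$ with one entry 1 in each cycle and zeros elsewhere |
| $D_l$ with $l$ even, or $E_7$ | $-1$ | arbitrary |
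| $D_l$ with $l$ odd, $k=2$ | $\mathrm{diag}(-1,-1,1,\dots,1)$ | $(1,0,\dots,0)$ |
| $D_l$ with $l$ odd, $k=4$ | $x\mapsto(-x_2,x_1,-x_3,\dots,-x_l)$ | $(\frac12,\dots,\frac12)$ |

Lift each $\mu_j^i$ to an integer combination $\tilde\mu_j$ of these vectors. Then $1\mapsto\tilde\mu_j$ defines a $C$-map $R\to\Lambda_i$.

Since $H^3(S;\Lambda_i)=0$, the Weyl bundle on $S$ with monodromy $\sigma$ lifts to the normalizer of the maximal torus of $\widetilde G_i/Z_i$. Such lifts can be twisted by classes in $H^2(-;\Lambda_i)$. Twisting by a class adds its image in $H^2(-;Z_i)$ to $w$. The map $H^2(S;\Lambda_i)\to H^2(S;Z_i)$ is onto, so we can choose a lift with $w=0$.

Pull this lift back to $W$ and twist it by $\sum_{j\in J}e_j\tilde\mu_j$. The result has class $\sum_{j\in J}z_j\mu_j^i$. Doing this for all $i$ gives $G$-bundles $Q_J$ satisfying (a).

**Step 4: the index.** Fix a factor $i$. For each $C$-orbit of pairs $\{\pm\gamma\}$ of roots, let $C_\gamma$ be the stabilizer of the pair, $v_\gamma$ its sign character, and $W_\gamma\to W$ the corresponding cover.

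The adjoint bundle is the sum of a flat bundle and the direct images of the root planes on the $W_\gamma$. For $Q_J$, the root plane has twisted Euler class
$$E_J=E_0+\sum_{j\in J}E_j,\qquad E_j=\gamma(e_j\tilde\mu_j),$$
where $E_0$ is independent of $J$. Thus
$$I_i(Q_J)=\sum_{\text{orbits}}\frac1{12}\int_{W_\gamma}(E_J^4-\lambda E_J^2).$$
Taking the alternating sum over $J$ gives
$$I_i(\xi)=\sum_{\text{orbits}}\int_{W_\gamma}E_1E_2E_3\,(E_1+E_2+E_3+2E_0).$$

Mod 2 we have $Sq^1E_j=v_\gamma E_j$, and so
$$Sq^2(E_1E_2E_3)=E_1E_2E_3\,(E_1+E_2+E_3+v_\gamma^2).$$
Since $W_\gamma$ is spin, each orbit contributes $\int_{W_\gamma}v_\gamma^2E_1E_2E_3$ mod 2.

The group $C_\gamma$ is a cyclic 2-group. So $v_\gamma^2=0$ unless $C_\gamma=\langle\tau\rangle$ and $v_\gamma\ne0$, which happens exactly when $\tau\gamma=-\gamma$.

In that case $(e_1e_2e_3)\cap[W_\gamma]$ maps to the transfer of $\zeta$, which is nonzero by Step 1. By (6), this transfer comes from the generator of $H_2(\langle\tau\rangle;\mathbb Z\rho^{\otimes3})=\mathbb Z_2$. That generator is represented by $\mathbb{RP}^2$, so it pairs nontrivially with $v_\gamma^2$. Therefore
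$$I_i(\xi)\equiv\sum_{\text{orbits with }\tau\gamma=-\gamma}\gamma(\rho\tilde\mu_1)\,\gamma(\rho\tilde\mu_2)\,\gamma(\rho\tilde\mu_3)\pmod 2.\tag{7}$$

**Step 5: comparison with $t_n^i$.** If $k<n$, then $\tau$ acts trivially, and both (7) and $t^i_n$ vanish. So let $k=n$. When $Z_i[n]$ is cyclic, it suffices to take all three arguments equal to the generator $\mu$.

* For $A_{m-1}$ there is one orbit for each cycle, and it contributes 1. The total is $m/n$. Also $n\,b^i(\mu,\mu)\equiv(n-1)m/n\equiv m/n$.
* For $D_l$ with $l$ odd and $n=2$, there are two orbits, each contributing 1. Also $2b^i(\mu,\mu)\equiv0$.
* For $D_l$ with $l$ odd and $n=4$, there is one orbit, containing the roots $x_1\pm x_2$. Since $\rho\tilde\mu=(0,1,0,\dots,0)$, it contributes 1. Also $4b^i(\mu,\mu)\equiv l\equiv1$.
* For $D_l$ with $l$ even and for $E_7$, we have $n=2$, $\rho=1$ and $h\equiv2\pmod4$. The form (7) is symmetric and trilinear. Its value on $(\tilde\mu,\tilde\mu,\tilde\nu)$ is congruent to
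$$\sum_{\gamma>0}\gamma(\tilde\mu)\gamma(\tilde\nu)=h\,(\tilde\mu,\tilde\nu)\equiv2b^i(\mu,\nu).$$

So (7) equals $t_n^i(\mu_1^i,\mu_2^i,\mu_3^i)$ in every case. Summing over $i$ proves (b). ∎

## 6. The index formula for admissible groups

Let $G$ be admissible. We prove (1).

**Step 1: reductions.** A covering $G'\to G$ of odd degree induces a 2-local equivalence $BG'\to BG$. So (1) for $G'$ implies (1) for $G$, and we may assume
$$\pi=\mathbb Z_{n_1}\oplus\dots\oplus\mathbb Z_{n_r}\oplus\mathbb Z^{r'},$$
where $2\le n_1\le\dots\le n_r$ are powers of 2.

If $\widetilde G_i=SU(2)$ and $\pi\to Z_i$ is zero, then this $SU(2)$ is a direct factor of $G$. It is covered by Proposition 3.1, and (1) is additive under products. So we may also assume that there is no such factor.

**Step 2: the class $c$.** Consider the quadratic form
$$q(\mu)=\sum_i\tfrac12(\tilde\mu^i,\tilde\mu^i)\in\mathbb Q/\mathbb Z,$$
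where $\tilde\mu^i\in\Lambda_i$ lifts $\mu^i$. It is a homomorphism $\Gamma(\pi)\to\mathbb Q/\mathbb Z$, and it takes the Whitehead product $[\mu,\nu]$ to $b(\mu,\nu)$.

Recall that $\Gamma(A\oplus A')=\Gamma(A)\oplus\Gamma(A')\oplus(A\otimes A')$, that $\Gamma(\mathbb Z)=\mathbb Z$, and that $\Gamma(\mathbb Z_n)=\mathbb Z_{2n}$ for even $n$, with $[1,1]$ equal to twice the generator. So the elements of order 2 in $\Gamma(\pi)$ are sums of products $[\mu,\nu]$ with $\mu\in\pi[2]$. By (C2), $q$ vanishes on them. Since $\mathbb Q/\mathbb Z$ is injective, $q=2q'$ for some homomorphism $q':\Gamma(\pi)\to\mathbb Q/\mathbb Z$.

Now consider
$$\tfrac12\sum_i a_i-q'\circ w_*:\ H_4(BG)\to\mathbb Q/\mathbb Z .$$
Twice this homomorphism vanishes on $H_4(BT)$, and hence vanishes by Lemma 2.2. By universal coefficients, it is induced by a class $c\in H^4(BG;\mathbb Z_2)$. This class restricts to $\sum_i a_i$ on $B\widetilde G$. Put
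$$\mathcal D=I_G+\int c^2:\ \Omega_8(BG)\to\mathbb Z_2 .$$

**Step 3: an extension with free fundamental group.** Lift the surjection $F=\mathbb Z^{r+r'}\to\pi$ to $\Lambda$. This gives a homomorphism $T_F\to T$, where $T_F$ is the torus with fundamental group $F$.

Put $G^\sharp=\widetilde G\rtimes T_F$. Then $\pi_1(G^\sharp)=F$, and $G^\sharp\to G$ is onto with kernel a central torus of rank $r$. We obtain a fibration
$$BG^\sharp\to BG\xrightarrow{(\alpha_1,\dots,\alpha_r)}K=K(\mathbb Z,3)^r,$$
where $\alpha_j$ is the integral Bockstein of the component $w^{(j)}\in H^2(BG;\mathbb Z_{n_j})$ of $w$.

The fibration $BG^\sharp\to BT_F$ has a section and has 3-connected fibre $B\widetilde G$. By (F1), it follows that $\widetilde\Omega_2(BG^\sharp)=F$, that $\widetilde\Omega_3(BG^\sharp)=0$, and that $\widetilde\Omega_5(B\widetilde G)\to\widetilde\Omega_5(BG^\sharp)$ is onto.

By (F2), only $SU(2)$ factors contribute to $\widetilde\Omega_5(B\widetilde G)$. By Step 1, each inclusion $SU(2)\to G^\sharp$ extends to $SU(2)\rtimes U(1)\cong U(2)$, where $U(1)$ acts with odd weight. Since $\widetilde\Omega_5(BU(2))=0$, we conclude that $\widetilde\Omega_5(BG^\sharp)=0$.

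**Step 4: counting generators.** Let $\mathcal N$ be the kernel of $\Omega_8(BG)\to\Omega_8(K)$. Let $\mathcal L\subset\mathcal N$ be the image of $\widetilde\Omega_8(BG^\sharp)$.

*Claim: $\mathcal N/\mathcal L$ is generated by at most $\binom r3$ elements.*

Put $M_j=\Omega_{j+1}(K,BG)$. There is an exact sequence
$$\Omega_9(K)\to M_8\to\mathcal N\to0,$$
and a relative Serre spectral sequence
$$E^2_{p,q}=H_p\big(K;\widetilde\Omega_q(BG^\sharp)\big)\Longrightarrow M_{p+q}.$$
For $p=0,\dots,6$ we have $H_p(K)=\mathbb Z,\,0,\,0,\,\mathbb Z^r,\,0,\,\mathbb Z_2^r,\,\mathbb Z^{\binom r2}$.

By Step 3, the only terms of total degree 8 are $E_{0,8}$ and $E_{6,2}$. The group $E^2_{6,2}=H_6(K)\otimes F$ is free and receives no differentials. So the cokernel of $\widetilde\Omega_8(BG^\sharp)\to M_8$ is the free abelian group $E^\infty_{6,2}$, and this group maps onto $\mathcal N/\mathcal L$.

To bound its rank, note that $\widetilde\Omega_8(BG^\sharp)\to\widetilde\Omega_8(BG)$ is rationally onto, because $H^*(BG;\mathbb Q)\to H^*(BG^\sharp;\mathbb Q)$ is injective. Hence $E^\infty_{6,2}\otimes\mathbb Q$ is a quotient of $\Omega_9(K)\otimes\mathbb Q=H_9(K;\mathbb Q)$. This space has dimension $\binom r3$, which proves the claim.

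**Step 5: identifying the generators.** Let $g_j$ generate the summand $\mathbb Z_{n_j}$ of $\pi$. For $j<k<l$, let $\xi_{jkl}$ be the class of Proposition 5.1 for
$$n=n_j,\qquad(\mu_1,\mu_2,\mu_3)=\Big(g_j,\ \frac{n_k}{n}g_k,\ \frac{n_l}{n}g_l\Big).$$
By Lemmas 2.1 and 2.3, $\xi_{jkl}$ lies in $\mathcal N$.

Consider the mod 2 characteristic numbers $\int w^{(j)}\alpha_k\alpha_l$ for $j<k<l$. They vanish on $\mathcal L$. By Proposition 5.1(a), their values on the classes $\xi_{jkl}$ form the identity matrix. So these $\binom r3$ classes are linearly independent in $\mathcal N/(\mathcal L+2\mathcal N)$. By Step 4 they are a basis.

**Step 6: conclusion.** Proposition 3.1, applied to $G^\sharp$, shows that $\mathcal D$ vanishes on $\mathcal L$. Proposition 5.1(b), Lemma 2.1 and (C3) show that $\mathcal D(\xi_{jkl})=0$. Therefore $\mathcal D$ vanishes on $\mathcal N$.

It also vanishes on trivial bundles. By Lemma 2.3, $\mathcal D$ is a linear combination of the numbers $\int\alpha_jSq^2\alpha_k$. This is (1), so the three statements of Theorem A are equivalent. ∎

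If all $n_j=2$, then $\alpha_j\equiv Sq^1w^{(j)}$, and the Wu formulas give
$$\int\alpha_jSq^2\alpha_k=\int w^{(j)}\alpha_k^2=\int w^{(j)}Sq^2\big((w^{(k)})^2\big)=\int\big(w^{(j)}w^{(k)}\big)^2 .$$
So the $\alpha$-terms can be absorbed into $c$ when $\pi$ has no element of order 4.

**Example.** For $SO(2l)$ one can take $c=w_4$. Indeed, for an oriented bundle $V$ of rank $2l$, the index theorem gives
$$I_{SO(2l)}=(2l-2)\big(\operatorname{ind}D^+_V-2l\operatorname{ind}D^+\big)+\int p_2(V),$$
and $p_2\equiv w_4^2$.

## 7. Simple groups

**Lemma 7.1.** *Let $G$ be simple and satisfy (C1). Suppose that $\pi=0$, or that $\pi=\mathbb Z_n$ with $n=2^e\ge2$ and $\widetilde G\ne SU(2)$. Then $\Omega_7(BG)$ has odd order. In the second case, some $G$-bundle on a closed spin 8-manifold has $\int\alpha\,Sq^2\alpha\ne0$, where $\alpha=\beta w$.*

*Proof.* The group $\Omega_7(BG)$ is finite. Work 2-locally. We have $\Omega_7(B\widetilde G)=0$, by (F1) in type A, and by (F2) and (F3) in the other types. This settles the first case.

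In the second case use the notation of §6, with $r=1$ and $T_F=U(1)$. There is an exact sequence
$$\Omega_8(BG)\to\Omega_8(K)\to M_7\to\Omega_7(BG)\to\Omega_7(K)=\mathbb Z .$$
So $M_7$ is finite, and both conclusions follow once we show $M_7=0$. We examine the three terms of total degree 7.

* The split fibration $BG^\sharp\to\mathbb{CP}^\infty$, together with $\widetilde\Omega_5(B\widetilde G)=\widetilde\Omega_7(B\widetilde G)=0$, gives $E^2_{0,7}=\widetilde\Omega_7(BG^\sharp)=0$.
* The group $E^2_{3,4}=\widetilde\Omega_4(BG^\sharp)=\mathbb Z^2$ receives no differentials, because $E^2_{5,3}=E^2_{6,2}=0$. So $E^\infty_{3,4}$ is torsion-free and finite, hence zero.
* The group $E^2_{5,2}=H_5(K)\otimes F=\mathbb Z_2$ is detected by the class $w\,Sq^2\alpha$. On a closed spin 7-manifold, $\int w\,Sq^2\alpha=\int w^2\alpha$ mod 2. This vanishes, because the mod $n$ Bockstein of $w^3$ is $3w^2\alpha$, and Bocksteins integrate to zero on oriented manifolds. So $E^\infty_{5,2}=0$. ∎

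By the Corollary, the lemma applies to every admissible simple group after a covering of odd degree. So $\Omega_7(BG)$ has odd order for all these groups.

We can now finish the proof of Theorem A. After a covering of odd degree, the only remaining simple groups are $G=SU(m)/\mathbb Z_n$ with $n=2^e\ge4$ and $m/n$ even. For these, §6 gives
$$I_G\equiv\int\big(c^2+\epsilon\,\alpha\,Sq^2\alpha\big)$$
for some $\epsilon\in\mathbb Z_2$. We show that $\epsilon=0$.

Pull back along the block diagonal map $PU(n)\to G$, which is an isomorphism on $\pi_1$. Then $I_G$ becomes $(m/n)^2I_{PU(n)}$, which is even.

The class $c$ restricts to zero on $BSU(n)$, because $m/n$ is even. So on $BPU(n)$ it comes from $H^4(K(\mathbb Z_n,2);\mathbb Z_2)=\{0,w^2\}$. Since $Sq^1w=0$, we have $\int w^4=\int Sq^2(w^3)=0$.

Thus $\epsilon\int\alpha\,Sq^2\alpha=0$ for all $PU(n)$-bundles. Lemma 7.1 for $PU(n)$ gives $\epsilon=0$. ∎

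## 8. Canonical orientations

We use Upmeier's bordism invariance theorem [U, Theorems 3.1 and 3.2], reduced mod 2. It says that a spin bordism of $G$-bundles induces an isomorphism $\mathrm{Or}_{P_0}\to\mathrm{Or}_{P_1}$, compatibly with composition, disjoint unions and families. A bordism from $(X,P)$ to itself acts by $(-1)^{I_G}$, evaluated on the closed manifold obtained by gluing its ends.

### Torsors from cocycles

We use normalized singular cochains with $\mathbb Z_2$ coefficients. Let $z$ be an 8-cocycle on a space $Y$, and let $f:X\to Y$ be a map from a nonempty closed 7-manifold. Put
$$\mathcal T_z(f)=\{t\in C^7(X):\delta t=f^*z\}/\sim,\qquad t\sim t'\iff\int_X(t-t')=0 .$$
This is a $\mathbb Z_2$-torsor.

For a bordism $W\to Y$ from $f_0$ to $f_1$, primitives $t_0,t_1$ on the two ends define a relative class $(z;t_0,t_1)\in H^8(W,\partial W;\mathbb Z_2)$. Match $t_0$ with $t_1$ when this class integrates to zero. This defines an isomorphism $\mathcal T_z(f_0)\to\mathcal T_z(f_1)$, compatible with composition and disjoint unions. A bordism from $f$ to itself acts by the integral of $z$ over the glued manifold.

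### The structures on $X$

Fix a cocycle $v$ representing $w_4$ on $B\mathrm{Spin}$. On a spin 7-manifold, $w_4$ equals the fourth Wu class, which vanishes for dimension reasons.

A **Wu structure** (compare [Br]) is a cochain $s\in C^3(X)$ with $\delta s=v(TX)$, taken modulo coboundaries. The choice of classifying bundle maps, here and below, is immaterial because they form a contractible space.

Fix a cocycle $\chi$ representing $\iota_1Sq^2\iota_2$ on $K(\mathbb Z,3)^2$. A **torsion framing** $\phi$ chooses an element $\phi(f)\in\mathcal T_\chi(f)$ for each map $f:X\to K(\mathbb Z,3)^2$ that represents a pair of torsion classes. We require that homotopies preserve these choices, and that the constant map receives the zero cochain.

By Lemma 2.1, every homotopy from such an $f$ to itself acts trivially on $\mathcal T_\chi(f)$. So torsion framings exist, and they amount to one sign for each nonzero pair of torsion classes in $H^3(X;\mathbb Z)$.

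### Proof of Theorem B

Represent $c$ by a cocycle and each pair $(\alpha_j,\alpha'_j)$ by a based map $BG\to K(\mathbb Z,3)^2$. On $B\mathrm{Spin}\times BG$ put
$$z=v\cup c+\sum_j(\alpha_j,\alpha_j')^*\chi .$$
The structures $s$ and $\phi$ give an element
$$t(P,s,\phi)=s\cup c(P)+\sum_j\phi\big(\alpha_j(P),\alpha'_j(P)\big)\in\mathcal T_z(X,P).$$
For a bordism $(W,Q)$ with such structures on its two ends, define
$$\kappa=\int_W\big(z;\ t(P_0,s_0,\phi_0),\ t(P_1,s_1,\phi_1)\big)\in\mathbb Z_2.\tag{8}$$

Consider the torsor
$$\mathcal O(X,P)=\mathrm{Iso}\big(\mathcal T_z(X,P),\mathrm{Or}_P\big).$$
By (1) and the Wu formula, $I_G\equiv\int z$ on closed spin 8-manifolds. So every bordism from $(X,P)$ to itself acts trivially on $\mathcal O(X,P)$. Composing with a bordism in the opposite direction shows that any two bordisms with the same ends induce the same map.

Hence, over each class in $\Omega_7(BG)$, there are exactly two sections of $\mathcal O$ that are invariant under all bordisms.

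Since $\Omega_7(\mathrm{pt})=0$, all trivial bundles are bordant to each other through trivial bundles. Such bordisms preserve both the zero cochain and the standard orientation. Over the zero class, choose the section that matches these two elements. Over each other class, choose either section. Call the result $\Phi$, and define
$$o(X,P,s,\phi)=\Phi\big(t(P,s,\phi)\big).$$

Properties (a), (b) and (c) follow from the definitions. The mapping cylinder of an isomorphism preserving $s$ and $\phi$ has $\kappa=0$, so $o$ is natural. Families of bundles are locally trivial, so $o$ is continuous in families.

By (b), the ratio of two rules depends only on the bordism class of $(X,P)$. By (a), this ratio is 1 on the zero class. This proves the first uniqueness statement.

Finally, the pairs consisting of a bordism class and an invariant section over it form an abelian group under disjoint union. This group is an extension of $\Omega_7(BG)$ by $\mathbb Z_2$, and the multiplicative rules are its splittings. If $G$ is simple, then by §§6–7 the $\alpha$-terms can be omitted and $\Omega_7(BG)$ has odd order. So there is exactly one splitting. ∎

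## 9. Proof of Theorem C

By (2) we may assume that $G=\widetilde G/Z$ is simple and of adjoint type. If $|Z|$ is odd, Theorem A applies. So we need only treat types $A$, $D_l$ with $l\ge4$, and $E_7$.

Let $g$ be a gauge transformation of $P$. The obstruction to lifting $g$ to a section of $P\times_G\widetilde G$ lies in $H^1(X;Z)$, which has odd order by hypothesis. Replacing $g$ by an odd power, we may assume that it lifts.

*Type A.* Let $\mathcal E=P\times_GM_m(\mathbb C)$. The lift of $g$ is a unitary section of $\mathcal E$, and $\mathrm{Ad}\,g$ is left multiplication by $g$ composed with right multiplication by $g^{-1}$.

The index of a mapping torus is additive under composition of bundle automorphisms. The antilinear map $x\mapsto x^*$ intertwines the two multiplications, so their mapping tori are conjugate bundles and have equal index. Hence $I_G(P_g)$ is even.

*Types $D_l$ and $E_7$.* The triple $(X,P,g)$ defines a class in $\Omega_7(Y)$, where $Y=EG\times_G\widetilde G$ and $G$ acts by conjugation. The index vanishes on the identity section $BG\subset Y$, so it factors through $\Omega_7(Y,BG)$.

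By (F2) and (F3), $\widetilde\Omega_q(\widetilde G)=\mathbb Z,0,0,0$ for $q=3,4,5,6$. The Serre spectral sequence therefore gives an exact sequence
$$\widetilde\Omega_7(\widetilde G)\to\Omega_7(Y,BG)\to H_4(BG)\to0 .$$
The same holds for the pullback of $Y$ to $BT$. By Lemma 2.2, every class in $\Omega_7(Y,BG)$ comes from this pullback. So we may assume that $P$ reduces to $T$.

Then $P_g$ lifts to $\widetilde G\rtimes T$, which has torsion-free fundamental group. Its index is even by Proposition 3.1 and Lemma 2.1. ∎
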